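# Allard-type regularity from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of the Bourni–Volkmann regularity theorem for rectifiable varifolds with Hölder continuous generalized normal. The proof covers every dimension and codimension, allows real multiplicities, and loses nothing in the Hölder exponent. It rests on one observation: when the mass ratios are close to 1, an affine function nearly agrees on the support with its own mollification. Taylor's formula for the mollification then improves flatness. No Lipschitz approximation, harmonic approximation, Harnack inequality or blow-up is used.

## 1. Introduction

Let $V=\mathbf v(M,\theta)$ be a rectifiable $n$-varifold in an open set $U\subset\mathbb R^{n+k}$, with weight $\mu=\theta\,\mathcal H^n\llcorner M$ and support $\Sigma$. Balls are open, $B_r=B_r(0)$, and $B_r^n$ denotes a ball in $\mathbb R^n$. We write $\|\cdot\|$ for the operator norm, $P(y)$ for the orthogonal projection onto $T_yM$, and $N=I-P$.

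Fix $0<\alpha<1$. Following Bourni and Volkmann [2], we say that $V$ has *generalized normal of class $C^{0,\alpha}$*, with constant $K$, if

$$
\int \operatorname{div}_M X\,d\mu\le Kr^\alpha\int\|DX\circ P\|\,d\mu \tag{$\star$}
$$

for all $B_r(x)\subset U$ and all $X\in C^1_c(B_r(x);\mathbb R^{n+k})$.

**Theorem.** *There are $\delta_0\in(0,1)$ and $C<\infty$, depending only on $n,k,\alpha$, with the following property. Let $0<\delta\le\delta_0$. Suppose that $(\star)$ holds, that $B_\rho\subset U$, and that*

$$
\theta\ge1\ \ \mu\text{-a.e.},\qquad 0\in\Sigma,\qquad \mu(B_\rho)\le(1+\delta)\omega_n\rho^n,\qquad K\rho^\alpha\le\delta .
$$

*Put $\sigma=\delta\rho$. Then, after a rotation, $\Sigma\cap B_\sigma=\operatorname{graph}u\cap B_\sigma$ for some $u\in C^{1,\alpha}(B^n_\sigma;\mathbb R^k)$ with $u(0)=0$ and*

$$
\sigma^{-1}\sup|u|+\sup\|Du\|+\sigma^\alpha[Du]_\alpha\le C\sqrt\delta .
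$$

The case $\delta=\delta_0$ is the main theorem of [2] (Theorem 1.2 there), with $\gamma=\delta_0$.

### Previous proofs

Bourni and Volkmann follow the scheme of Allard [1], as presented by Simon [12]; see also [6]. Its steps are monotonicity, Lipschitz approximation, a Caccioppoli inequality, harmonic approximation, and decay of the tilt-excess. Several of these are carried out in [2] by reference to [12]. Brena, Decio and De Lellis [3] simplify parts of the scheme for stationary integral varifolds.

The simplest proof of an Allard theorem known to me is that of De Philippis, Gasparetto and Schulze [7], which builds on Savin's viscosity method [10]. They derive a partial Harnack inequality from weighted monotonicity and iterate it to extract a Hölder continuous blow-up. They then show that the blow-up is harmonic, using the maximum principle for varifolds. Their proof also uses the compactness theorem for rectifiable varifolds and the constancy theorem. It assumes bounded mean curvature, so it does not cover $(\star)$, under which the first variation need not be a measure.

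For minimizers, proofs without compactness were given by Schoen–Simon [11], Caffarelli–Córdoba [4] and Salib [9].

### What is new

The contribution is the proof. Let $f$ be an affine function with $|f|\le h$ on the part of $\Sigma$ in a unit ball, and let $F$ be the convolution of $f\mu$ with a radial kernel. Differentiating the kernel gives $\|D^2F\|\le Ch$. The monotonicity identity gives

$$
|f-F|\le C\delta h+CK|\nabla f|\qquad\text{at every nearby point of }\Sigma .
$$

Subtracting from $f$ the first-order Taylor polynomial of $F$ therefore improves flatness.

To my knowledge this argument (Lemmas 2 and 4) is new. It replaces everything between monotonicity and the final iteration in both approaches above. The initial plane, which [7] obtains by compactness, comes here from diagonalizing one matrix (Lemma 3). The proof uses a single family of test fields and no PDE theory, and all its constants are computable.

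The other ingredients are classical, and are proved below.

- Identity (3) is a form of the weighted monotonicity formula [8; 12, §§17–18]. Test fields of the same type appear in [7].
- Lemma 1 follows the monotonicity computation of [2].
- Finding a plane from an averaged quadratic form is in the spirit of [5].
- The iteration is Campanato's, and the touching ball in Step 5 is also used in [7].

We take just two facts from geometric measure theory; see [12].

**(F1)** For a rectifiable varifold, $\mu(B_r(x))/(\omega_nr^n)\to\theta(x)$ as $r\to0$, for $\mu$-a.e. $x$.

**(F2)** The image of a Borel set $E\subset\mathbb R^n$ under a $\lambda$-Lipschitz map has $\mathcal H^n$-measure at most $\lambda^n\mathcal L^n(E)$.

## 2. Proof of the theorem

Constants $C$ depend only on $n,k,\alpha$. We decrease $\delta_0\le1/120$ finitely many times. The statement is invariant under dilations, so we assume

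$$
\sigma=1,\qquad \rho=1/\delta,\qquad\text{and put}\quad R=\rho-20\ge100 .
$$

In Steps 1–3, $x\in\Sigma\cap B_{20}$ and $0<r\le R$. Then $\overline B_r(x)\subset B_\rho$ and $Kr^\alpha\le\delta$. Let $X$ be a $C^1$ field vanishing outside $B_r(x)$. Applying $(\star)$ to $\pm X$ in slightly larger balls gives

$$
\Big|\int\operatorname{div}_MX\,d\mu\Big|\le Kr^\alpha\int\|DX\|\,d\mu. \tag{1}
$$

### Step 1. The monotonicity identity

Let $g\in C^1([0,\infty))$ be nonincreasing and zero on $[1,\infty)$, and let $G(q)=\frac12\int_q^\infty g$. Write $z=y-x$ and $q=|z|^2/r^2$. For an affine function $f:\mathbb R^{n+k}\to\mathbb R$, define

$$
A_rf(x)=r^{-n}\int g(q)f(y)\,d\mu(y),\qquad
X(y)=r^{-n}\big(g(q)f(y)\,z+r^2G(q)\,\nabla f\big). \tag{2}
$$

The field $X$ vanishes outside $B_r(x)$. In its tangential divergence the two terms $\pm r^{-n}g(q)\,Pz\cdot\nabla f$ cancel, so

$$
\operatorname{div}_MX=r^{-n}f\,\Big(ng(q)+2g'(q)\frac{|Pz|^2}{r^2}\Big).
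$$

On the other hand,

$$
r\partial_r\big(r^{-n}g(q)\big)=-r^{-n}\Big(ng(q)+2g'(q)\frac{|z|^2}{r^2}\Big).
$$

Since $|z|^2=|Pz|^2+|Nz|^2$, we obtain

$$
r\partial_rA_rf(x)=\int f\,w_{x,r}\,d\mu-\int\operatorname{div}_MX\,d\mu,
\qquad w_{x,r}:=-2r^{-n-2}g'(q)\,|Nz|^2\ge0. \tag{3}
$$

**Lemma 1.** *For $x\in\Sigma\cap B_{20}$ and $0<r\le R$,*

$$
1-C\delta\le\frac{\mu(B_r(x))}{\omega_nr^n}\le1+C\delta. \tag{4}
$$

*Proof.* Take $f=1$ and put $m(r)=A_r1(x)$. Then $\|DX\|\le r^{-n}(g(q)-2qg'(q))$, and the integral of the right side is $(n+1)m+rm'$. By (1) and (3),

$$
rm'\ge-Kr^\alpha\big((n+1)m+rm'\big).
$$

Since $m\ge0$, this gives $m'\ge-(n+1)Kr^{\alpha-1}m$. Hence $m(s)\le e^{(n+1)\delta/\alpha}m(r)$ for $s\le r$. Letting $g$ increase to the indicator function of $[0,1)$, we get

$$
s^{-n}\mu(B_s(x))\le(1+C\delta)\,r^{-n}\mu(B_r(x)),\qquad 0<s\le r\le R.
$$

The upper bound in (4) follows, because

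$$
\mu(B_R(x))\le\mu(B_\rho)\le(1+\delta)(1-20\delta)^{-n}\omega_nR^n .
$$

Letting $s\to0$ and using (F1) gives the lower bound for $\mu$-a.e. $x\in\Sigma\cap B_{20}$. Every $x\in\Sigma\cap B_{20}$ is a limit of such points $x_i$, and $B_r(x)\supset B_{r-|x-x_i|}(x_i)$. So the lower bound holds at $x$ too. ∎

### Step 2. The mean value property

From now on we fix

$$
g(q)=c_n(1-q)_+^3,\qquad\text{with $c_n$ chosen so that}\quad\int_{\mathbb R^n}g(|a|^2)\,da=1 .
$$

This kernel is of class $C^2$.

**Lemma 2.** *For $x\in\Sigma\cap B_{20}$,*

$$
\int_0^R\!\!\int w_{x,t}\,d\mu\,\frac{dt}t\le C\delta. \tag{5}
$$

*Moreover, for every affine $f$ and $0<r\le R$,*

$$
|A_rf(x)-f(x)|\le C\delta\sup_{\Sigma\cap B_r(x)}|f|+CKr^{1+\alpha}|\nabla f|. \tag{6}
$$

The point of (6) is that the supremum is taken only over $\Sigma$.

*Proof.* By Fubini's theorem,

$$
A_r1(x)=\int_0^1(-g'(t))\,r^{-n}\mu\big(B_{r\sqrt t}(x)\big)\,dt,
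\qquad 1=\int_0^1(-g'(t))\,\omega_nt^{n/2}\,dt .
$$

So (4) gives

$$
|A_r1(x)-1|\le C\delta. \tag{7}
$$

The field in (2) satisfies $\|DX\|\le Cr^{-n}(|f(x)|+r|\nabla f|)$. Estimate the last term of (3) by (1) and (4), divide by the radius, and integrate. For $0<s<r$ this yields

$$
\Big|A_rf(x)-A_sf(x)-\int_s^r\!\!\int f\,w_{x,t}\,d\mu\,\frac{dt}t\Big|
\le CKr^\alpha\big(|f(x)|+r|\nabla f|\big). \tag{8}
$$

Taking $f=1$ and $r=R$, using (7), and letting $s\to0$ proves (5).

For general $f$, put $S=\sup_{\Sigma\cap B_r(x)}|f|$, so that $|f(x)|\le S$. For $t\le r$ the weight $w_{x,t}$ is nonnegative and vanishes outside $B_r(x)$. By (5), the double integral in (8) therefore has absolute value at most $C\delta S$. By (7),

$$
|A_sf(x)-f(x)|\le C\delta S+Cs|\nabla f| .
$$

Letting $s\to0$ in (8) and using $Kr^\alpha\le\delta$ proves (6). ∎

### Step 3. The initial plane

Write points as $x=(x',x'')\in\mathbb R^n\times\mathbb R^k$.

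**Lemma 3.** *After a rotation, $|x''|\le C\sqrt\delta$ for all $x\in\Sigma\cap B_{20}$.*

*Proof.* If $y\in B_1$ and $50\le t\le100$, then $|y-x|\le t/2$, so $|N(y)(y-x)|^2\le Cw_{x,t}(y)$. Thus (5) gives

$$
\int_{B_1}|N(y)(y-x)|^2\,d\mu(y)\le C\delta\qquad\text{for all }x\in\Sigma\cap B_{20}. \tag{9}
$$

Let $Q=\mu(B_1)^{-1}\int_{B_1}N\,d\mu$. Using (9) at $x$ and at $0$, together with (4), we find

$$
x\cdot Qx=\frac1{\mu(B_1)}\int_{B_1}|N(y)x|^2\,d\mu(y)\le C\delta .
$$

The matrix $Q$ is symmetric with trace $k$, and its eigenvalues satisfy $1\ge\lambda_1\ge\dots\ge\lambda_{n+k}\ge0$. Hence $k\le(k-1)+(n+1)\lambda_k$, that is, $\lambda_k\ge1/(n+1)$. Rotate so that eigenvectors for $\lambda_1,\dots,\lambda_k$ span $\{0\}\times\mathbb R^k$. Then $|x''|^2\le(n+1)\,x\cdot Qx\le C\delta$. ∎

Since $K\le\delta$, we now have

$$
\varepsilon:=K+\sup_{x\in\Sigma\cap B_{20}}|x''|\le C\sqrt\delta .
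$$

### Step 4. Improvement of flatness

Let $\Gamma=\Sigma\cap\overline B_5$, and fix $x\in\Gamma$. For a linear map $L:\mathbb R^{n+k}\to\mathbb R^k$ and $0<r\le15$, put

$$
h(L,r)=\frac1r\sup_{y\in\Sigma\cap B_r(x)}|L(y-x)| .
$$

**Lemma 4.** *There is $C_1=C_1(n,k,\alpha)\ge1$ with the following property. For all such $L,r$ there is a linear map $\tilde L$ such that $\|\tilde L-L\|\le C_1h(L,r)$ and, for $0<\eta\le\frac12$,*

$$
h(\tilde L,\eta r)\le C_1\Big(\eta+\frac\delta\eta\Big)h(L,r)+\frac{C_1}\eta Kr^\alpha\|L\| .
$$

*Proof.* Write $h=h(L,r)$ and $f(y)=L(y-x)$. Formula (2), applied componentwise, defines $F=A_{r/2}f$ on the whole ball $B_{r/2}(x)\subset\mathbb R^{n+k}$. It involves only the values of $f$ on $\Sigma\cap B_r(x)$, where $|f|\le rh$. Differentiating the kernel and using $\mu(B_r(x))\le Cr^n$, we get

$$
\|DF\|\le Ch,\qquad\|D^2F\|\le Ch/r\qquad\text{on }B_{r/2}(x).
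$$

Set $\tilde L=L-DF(x)$. For $y\in\Sigma\cap B_{\eta r}(x)$,

$$
\tilde L(y-x)=\big[f(y)-F(y)\big]-\big[f(x)-F(x)\big]+\big[F(y)-F(x)-DF(x)(y-x)\big].
$$

By (6), each of the first two brackets has norm at most $C\delta rh+CKr^{1+\alpha}\|L\|$. By Taylor's formula, the third has norm at most $C\eta^2rh$. Divide by $\eta r$. ∎

We now iterate. Define $\eta$ by $4C_1\eta^{1-\alpha}=1$ and require $\delta_0\le\eta^2$. Then $C_1(\eta+\delta/\eta)\le\frac12\eta^\alpha$. Let $r_j=15\eta^j$ and $L_0v=v''$. Let $L_{j+1}$ be the map given by Lemma 4 for $(L_j,r_j)$, and put $h_j=h(L_j,r_j)$. With $\Lambda=60C_1\eta^{-1-\alpha}$, we claim that

$$
h_j\le\Lambda\varepsilon\eta^{j\alpha}\qquad\text{and}\qquad\|L_j\|\le2 .
$$

This is clear for $j=0$. If it holds up to $j$, then

$$
h_{j+1}\le\tfrac12\eta^\alpha h_j+30C_1\eta^{-1}\varepsilon\eta^{j\alpha}\le\Lambda\varepsilon\eta^{(j+1)\alpha}.
$$

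Also $\|L_{j+1}-L_0\|\le C_1\Lambda\varepsilon/(1-\eta^\alpha)\le1$ if $\delta_0$ is small. This proves the claim.

Since $\|L_{j+1}-L_j\|\le C_1h_j$, the maps $L_j$ converge to a map $L_x$ with $\|L_x-L_j\|\le C\varepsilon r_j^\alpha$. For $y\in\Gamma\setminus\{x\}$, choose $j$ with $r_{j+1}\le|y-x|<r_j$. Then $|L_x(y-x)|\le r_jh_j+C\varepsilon r_j^{1+\alpha}$. We have proved

$$
\|L_x-L_0\|\le C\varepsilon,\qquad |L_x(y-x)|\le C\varepsilon|y-x|^{1+\alpha}\qquad(x,y\in\Gamma). \tag{10}
$$

### Step 5. The graph

Write $L_xv=L_x'v'+L_x''v''$. By (10), $\|L_x'\|+\|L_x''-I\|\le C\varepsilon$. So for small $\delta_0$ the map $T_x=-(L_x'')^{-1}L_x'$ is defined, $\|T_x\|\le C\varepsilon$, and

$$
|y''-x''-T_x(y'-x')|\le C\varepsilon|y-x|^{1+\alpha}\qquad(x,y\in\Gamma). \tag{11}
$$

In particular $|y''-x''|\le C\varepsilon|y-x|$, and therefore

$$
|y-x|\le(1+C\varepsilon)|y'-x'|\qquad(x,y\in\Gamma). \tag{12}
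$$

Thus $\Gamma$ is the graph of a function $u$ on a compact set $E\subset\mathbb R^n$, with $0\in E$, $u(0)=0$ and $|u|\le\varepsilon$.

*The set $E$ contains $B_2^n$.* Suppose that $a\in B_2^n\setminus E$, and let $b$ be a point of $E$ nearest to $a$. Then $|b-a|\le|a|$, so $|b|<4$ and $x=(b,u(b))\in B_5$. For small $r$, the set $\Sigma\cap B_r(x)$ lies in the graph of $u$ over $E\cap B^n_r(b)$. By (4) and (F1), $\theta\le1+C\delta$ holds $\mu$-a.e. in $B_{20}$. Hence (4), (12) and (F2) give

$$
(1-C\delta)\,\omega_nr^n\le\mu(B_r(x))\le(1+C\delta)(1+C\varepsilon)^n\,\mathcal L^n\big(E\cap B_r^n(b)\big).
$$

If $\delta_0$ is small, $E$ therefore fills at least $3/4$ of every small ball about $b$. But $E$ misses the ball $B^n_{|b-a|}(a)$, whose boundary passes through $b$. So the upper density of $E$ at $b$ is at most $1/2$, a contradiction.

*The estimates.* By (11) and (12), $u$ is differentiable on $B_2^n$ with $Du(x')=T_x$, so $\|Du\|\le C\varepsilon$. Moreover, the remainder $e(a,b)=u(b)-u(a)-Du(a)(b-a)$ satisfies

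$$
|e(a,b)|\le C\varepsilon|b-a|^{1+\alpha}\qquad(a,b\in B_2^n).
$$

Let $a,b\in B_1^n$ and $|v|=|a-b|/2$. Then $b+v\in B_2^n$, and

$$
\big(Du(b)-Du(a)\big)v=e(a,b+v)-e(a,b)-e(b,b+v).
$$

It follows that $\|Du(b)-Du(a)\|\le C\varepsilon|b-a|^\alpha$. Restricting $u$ to $B_1^n$, we have $\Sigma\cap B_1=\operatorname{graph}u\cap B_1$ and

$$
\sup|u|+\sup\|Du\|+[Du]_\alpha\le C\varepsilon\le C\sqrt\delta .
$$

This proves the theorem. ∎

## 3. Remarks

These remarks are not needed for the theorem.

**1. Allard's original theorem.** The same proof applies if $V$ has mean curvature $H\in L^p(\mu)$, $n<p<\infty$, instead of satisfying $(\star)$. Put $\alpha=1-n/p$ and $K=\|H\|_{L^p(\mu\llcorner B_\rho)}$, and replace (1) by Hölder's inequality

$$
\Big|\int\operatorname{div}_MX\,d\mu\Big|\le K\|X\|_{L^{p'}(\mu)} .
$$

Inequality (1) was used only twice.

- In Lemma 1, take $0\le g\le1$. Then $\|X\|_{L^{p'}}\le r^\alpha m^{1/p'}\le r^\alpha(1+m)$. So $e^{Kr^\alpha/\alpha}(1+m)$ is nondecreasing, and (4) follows as before.
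- In Lemma 2, (4) gives $\|X\|_{L^{p'}}\le Cr^\alpha(|f(x)|+r|\nabla f|)$, which yields (8).

This proves Allard's theorem with the exponent $1-n/p$.

**2. Small estimates on a fixed ball.** One can also keep the radius fixed while the bound tends to zero. Suppose the hypotheses hold with some $\tau\le\delta_0$ in place of $\delta$, and run the proof with $\delta=\delta_0$. At the centre $x=0$, Lemma 1 can compare directly with $B_\rho$. So (4), (5) and (9) hold at $x=0$ with $\tau$ in place of $\delta$.

Put $\psi(a)=u(a)-Du(a)a$ on $B_1^n$. Then $[\psi]_\alpha\le C$ and $|\psi(a)|\le C|a|^{1+\alpha}$. Also $|\psi(y')|\le C|N(y)y|$ for $\mu$-a.e. $y\in B_1$. Average over balls of radius $s=\frac14\tau^{1/(n+2\alpha)}$ centred on $\Sigma$, using (4) and (9). This gives

$$
|\psi|\le Cs^\alpha+C(\tau s^{-n})^{1/2}\le Cs^\alpha\qquad\text{on }B^n_{1/2}.
$$

Therefore, for $|a|<1/2$,

$$
|u(a)-Du(0)a|\le\int_0^1|\psi(ta)|\,\frac{dt}{t^2}\le C\tau^\beta,\qquad\beta=\frac{\alpha^2}{(1+\alpha)(n+2\alpha)} .
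$$

Steps 4 and 5 work in any orthonormal coordinates in which $\varepsilon$ is small. Apply them with $\delta=\delta_0/40$, over the tangent plane at $0$. We obtain the conclusion of the theorem with $\sigma=\delta_0\rho/40$ and the bound $C\tau^\beta$.

**3. The range of $\alpha$.** The restriction $\alpha<1$, which is also made in [2, Theorem 3.4], is necessary. For small $\lambda>0$, consider the graph of $u(a)=\lambda a_1a_2\log|a|$, $a\in\mathbb R^2$, inside the unit ball of $\mathbb R^3$. Its slope and mean curvature are bounded by $C\lambda$. By the Poincaré inequality it satisfies $(\star)$ with $\alpha=1$ and $K=C\lambda$, but it is not $C^{1,1}$.
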